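\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\join}{\bowtie}
\newcommand{\Sym}{\ominus}
\newcommand{\ID}{\gamma^{\mathrm{ID}}}
\newcommand{\Sep}{\gamma^{\mathrm{S}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Near-extremal graphs for the identifying code problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph is a set of vertices whose intersections with the closed neighbourhoods are nonempty and pairwise distinct. Foucaud, Guerrini, Kov\v{s}e, Naserasr, Parreau and Valicov determined the graphs of order $n$ whose smallest identifying code has $n-1$ vertices.

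We treat the value $n-k$ for every $k$. Each graph with this value arises from a blow-up of a graph on at most $6k+4$ vertices by reversing the adjacencies of disjoint half-graphs. The graphs with this value are exactly those generated, by two explicit operations, from the ones of order $O(k)$. Both bounds are optimal up to a constant factor. For fixed $k\ge1$, we deduce that there are $\exp\bigl(\pi\sqrt{k(k+1)n/6}+O(\log n)\bigr)$ such graphs.
\end{abstract}

\section{Introduction}

An identifying code allows each vertex of a graph to be recognised from the code vertices in its closed neighbourhood. The notion was introduced in~\cite{KCL} to locate faults in networks, and it is closely related to Bondy's theorem on induced subsets~\cite{B} and to test covers~\cite{CGJSY}. This paper describes the graphs in which every identifying code contains nearly all the vertices. We first fix the notation.

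Throughout, $G=(V,E)$ is a finite simple graph on $n\ge1$ vertices, not necessarily connected. We write $B(x)$ for the closed neighbourhood of $x$, $\Sym$ for symmetric difference and $\join$ for the join of graphs. Distinct vertices $u,v$ are \emph{twins} if $B(u)=B(v)$. A vertex $z$ is \emph{forced} if $B(u)\Sym B(v)=\{z\}$ for some vertices $u,v$.

The \emph{trace} of $x$ on $T\subseteq V$ is $B(x)\cap T$. The set $T$ is \emph{separating} if the $n$ traces are distinct, and it is an \emph{identifying code} if they are also nonempty. Such sets exist exactly when $G$ is twin-free, and their minimum sizes are denoted by $\Sep(G)$ and $\ID(G)$. We put
\[
\sigma(G)=n-\Sep(G),\qquad d(G)=n-\ID(G),
\]
and call $d(G)$ the \emph{deficiency} of $G$. A separating set leaves at most one trace empty, so $d(G)\le\sigma(G)\le d(G)+1$.

A twin-free graph with an edge has deficiency at least~$1$, see~\cite{GM}. The case of equality was settled by Foucaud, Guerrini, Kov\v{s}e, Naserasr, Parreau and Valicov~\cite{FGKNPV}. The \emph{half-graph} of order $2m$ has vertices $x_1,\dots,x_m,y_1,\dots,y_m$ and edges $x_jy_l$ for $l\le j$. Let $\mathcal A$ be the class of complements of disjoint unions of half-graphs. They proved that a connected graph has $\ID(G)=n-1$ if and only if it is a star $K_{1,m}$ with $m\ge2$ or belongs to $\mathcal A\cup(\mathcal A\join K_1)$.

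Extremal cases have since been determined for digraphs~\cite{FNP}, for open neighbourhoods~\cite{FGRS} and for total dominating identifying codes~\cite{FL}. To our knowledge, the graphs with $\ID(G)=n-k$ have not been described for any $k\ge2$. The closest work for general $k$ is algorithmic. Crowston, Gutin, Jones, Saurabh and Yeo~\cite{CGJSY} showed that deciding whether $n$ items can be separated by $n-k$ of the given tests is fixed-parameter tractable in $k$. Their greedy argument is our first step.

We extend the classification of~\cite{FGKNPV} to every $k$. In Section~\ref{sec:schemes} we consider the graphs obtained from a blow-up with $t$ blocks by reversing the adjacencies of disjoint half-graphs. We show that they have deficiency at most $t$, and we give two operations on them that preserve the deficiency. In Section~\ref{sec:width} we prove the converse: the least possible number $t(G)$ of blocks satisfies
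\[
\sigma(G)\le t(G)\le 6\sigma(G)-2
\]
for every twin-free graph. In Section~\ref{sec:class} we conclude that the graphs with $\ID(G)=n-k$ are exactly those generated by the two operations from such graphs on at most $78k+52$ vertices, and we count them. Section~\ref{sec:remarks} discusses how far the constants are from optimal.

\section{Preliminary results}

For $T\subseteq V$, let $p(T)$ be the number of distinct traces on $T$, and let $p^+(T)$ be the number of distinct nonempty ones. The following form of Bondy's theorem is essentially in~\cite{CGJSY}.

\begin{lemma}\label{lem:max}
If $G$ is twin-free, then $\sigma(G)=\max_T\,(p(T)-|T|)$ and $d(G)=\max_T\,(p^+(T)-|T|)$.
\end{lemma}

\begin{proof}
A minimum separating set has $p(T)-|T|=\sigma(G)$. Given any $T$, as long as two vertices have the same trace, add a vertex that separates them. Each step increases $p$, so $\Sep(G)\le|T|+n-p(T)$. For the second formula, apply the same argument to the $n+1$ distinct sets $\emptyset$ and $B(x)$, $x\in V$. They have $p^+(T)+1$ distinct intersections with $T$.
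\end{proof}

Our main tool is a labelled forest. Graphs that record differences of size one go back to~\cite{B}, and they were used to study forced vertices in~\cite{FP}. Here we also allow nodes that are not vertices of $G$.

\begin{definition}
A \emph{difference forest} of $G$ is a finite forest $\Phi$ whose nodes are the vertices of $G$, called \emph{real} nodes, and possibly some \emph{virtual} nodes. Each virtual node $h$ is given a set $B(h)\subseteq V$. For every edge $ab$ of $\Phi$, the set $B(a)\Sym B(b)$ consists of one vertex, the \emph{label} of $ab$. Distinct edges have distinct labels. A vertex that labels no edge is \emph{idle}.
\end{definition}

We write $i$ for the number of idle vertices and $s$ for the number of virtual nodes. The forest has $n+s$ nodes and $n-i$ edges, so it has $i+s$ components, which we call its \emph{trees}. For nodes $a,b$ of the same tree,
\begin{equation}\label{eq:path}
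B(a)\Sym B(b)\text{ is the set of labels on the path from $a$ to $b$.}
\end{equation}

\begin{lemma}\label{lem:greedy}
Every twin-free graph $G$ has a difference forest with $i+3s\le5\sigma(G)-2$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(G)$. Following~\cite{CGJSY}, take a largest set $T$ with $2p(T)\ge3|T|+2$; the empty set satisfies this inequality. Lemma~\ref{lem:max} gives $p(T)\le|T|+\sigma$, and hence $|T|\le2\sigma-2$. Partition $V$ into classes according to the traces on $T$. Say that $y$ splits a class if $B(y)$ contains some but not all of its vertices. By the choice of $T$, no vertex splits two classes, and no two vertices cut a class into four nonempty parts.

Fix a class $P$ and a vertex $r\in P$. Let $Y$ be the set of vertices that split $P$, and for $y\in Y$ put $L(y)=\{x\in P: y\in B(x)\Sym B(r)\}$. These sets are nonempty and avoid $r$, so any two are nested or disjoint. Order $Y$ by nonincreasing $|L(y)|$. Build a tree with root $r$ and one further node $a_y$ for each $y\in Y$. The parent of $a_y$ is $a_{y'}$, where $y'$ is the last predecessor of $y$ with $L(y')\supseteq L(y)$, and it is $r$ if there is no such $y'$. If this parent is $b$, put $B(a_y)=B(b)\Sym\{y\}$.

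For $x\in P$, the set $B(x)\Sym B(r)=\{y\in Y:x\in L(y)\}$ is the set of labels of a path starting at the root. Identify $x$ with the end of this path. Distinct vertices receive distinct nodes because $G$ is twin-free. Declare the remaining nodes virtual.

Doing this for all classes gives a difference forest with $p(T)$ trees in which the vertices of $T$ are idle. Therefore
\[
i+3s=3p(T)-2i\le3(|T|+\sigma)-2|T|\le5\sigma-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that all virtual nodes of $\Phi$ have degree at least $4$, and let $E'$ be a set of at most four edges of $\Phi$. A component of $\Phi-E'$ with no real node consists of one virtual node, incident with four edges of $E'$.
\end{lemma}

\begin{proof}
If the component has $c$ nodes, summing their degrees gives $4c\le2(c-1)+|E'|$. Hence $c=1$ and $|E'|=4$.
\end{proof}

\section{Graphs built from half-graphs}\label{sec:schemes}

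In this section we construct graphs of small deficiency. We will see later that there are no others.

\begin{definition}
Let $H$ be a graph. Replace each vertex of $H$ by a nonempty \emph{block}, designated as a clique or as an independent set, and join two blocks completely when the corresponding vertices are adjacent. A \emph{ladder} of length $m\ge1$ consists of two disjoint sequences $x_1,\dots,x_m$ and $y_1,\dots,y_m$ of distinct vertices, its two opposite \emph{sides}. Each side lies in a clique block, possibly the same one. Choose any number of vertex-disjoint ladders, and in each of them reverse the adjacency of $x_j$ and $y_l$ for all $l\le j$.

These data form a \emph{scheme} of the resulting graph $G$. Its \emph{width} is the number of blocks, and $t(G)$ is the least width of a scheme of $G$.
\end{definition}

Every graph has a scheme of width $n$. The twin-free graphs with $t(G)=1$ are the edgeless graphs and the members of $\mathcal A\cup(\mathcal A\join K_1)$. Stars have schemes of width~$2$.

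On a ladder, put $F(x_j)=\{y_1,\dots,y_j\}$ and $F(y_j)=\{x_j,\dots,x_m\}$. Exchanging the two sides and reversing their orders does not change $F$, and we regard the result as the same ladder. If $x$ lies in an independent block, put $F(x)=\{x\}$ and regard $\{x\}$ as a side opposite to itself. For all other vertices put $F(x)=\emptyset$. For a block $P$, let $R_P$ be the union of the blocks joined to $P$, together with $P$ itself if $P$ is a clique. Then
\begin{equation}\label{eq:scheme}
B(x)=R_P\Sym F(x)\qquad\text{for all }x\in P.
\end{equation}
This identity characterises schemes.

\begin{lemma}\label{lem:recognise}
Let $V$ be partitioned into parts. Take vertex-disjoint ladders, each side lying within a part, and define $F$ on them as above. For every other vertex let $F(x)$ be $\{x\}$ or $\emptyset$. If $B(x)\Sym F(x)$ depends only on the part containing $x$, then the parts and the ladders form a scheme of $G$.
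\end{lemma}

\begin{proof}
The relation $y\in B(x)\Sym F(x)$ is symmetric, so it depends only on the parts of $x$ and $y$. Between distinct parts it defines $H$. Recall that $x\in B(x)$. If the relation holds within a part, then no vertex of that part has $F(x)=\{x\}$, and we designate it as a clique. Otherwise all its vertices have $F(x)=\{x\}$, and we designate it as independent.
\end{proof}

In particular, the sets $R_P$ are distinct in a scheme of least width, since two blocks with the same set could be merged.

\begin{proposition}\label{prop:lower}
If $G$ is twin-free, then $d(G)\le\sigma(G)\le t(G)$.
\end{proposition}

\begin{proof}
Take a scheme of width $t(G)$ and a set $T\subseteq V$. If a side has $j$ vertices in $T$, then $F(x)\cap T$ takes exactly $j$ nonempty values as $x$ ranges over the opposite side. By~\eqref{eq:scheme}, the vertices with $F(x)\cap T\ne\emptyset$ thus have at most $|T|$ traces. The other vertices have at most one trace per block. Now apply Lemma~\ref{lem:max}.
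\end{proof}

To \emph{lengthen} a ladder is to append a new vertex to each side, in the block of that side.

\begin{lemma}\label{lem:long}
Let $G'$ be obtained from $G$ by lengthening a ladder of length at least $2$. Then $G'$ is twin-free if and only if $G$ is, and in that case $d(G')=d(G)$.
\end{lemma}

\begin{proof}
Let the longer ladder be $x_1,\dots,x_m$, $y_1,\dots,y_m$, where $m\ge3$. We may identify $G$ with $G'-\{x_2,y_2\}$. In $G'$ we have
\begin{align*}
B(x_1)\Sym B(x_2)&=\{y_2\}, & B(y_2)\Sym B(y_3)&=\{x_2\},\\
B(y_1)\Sym B(y_2)&=\{x_1\}, & B(x_2)\Sym B(x_3)&=\{y_3\}.
\end{align*}
So an identifying code $C'$ of $G'$ contains $x_1,x_2,y_2,y_3$. The vertices $x_2$ and $y_2$ have the same traces on $V(G)$ as $x_1$ and $y_3$, respectively. Hence $C'\setminus\{x_2,y_2\}$ is an identifying code of $G$.

Conversely, an identifying code $C$ of $G$ dominates $G'$ and separates all pairs other than $x_1,x_2$ and $y_2,y_3$. Hence $C\cup\{x_2,y_2\}$ is an identifying code of $G'$.
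\end{proof}

Let $\cR$ be a set of blocks. A side is \emph{inner} (for $\cR$) if both it and its opposite lie in blocks of $\cR$, and a ladder is inner if its sides are. We call $\cR$ \emph{rich} if each of its blocks contains at least four inner sides.

\begin{lemma}\label{lem:rich}
Let $\cR$ be a rich set in a scheme of $G$.
\begin{itemize}
\item[(a)] No vertex of an inner side has a twin.
\item[(b)] Let $G'$ be obtained by adding an inner ladder on new vertices, by lengthening an inner ladder, or by adding a vertex to an independent block of $\cR$. Then $G'$ is twin-free if and only if $G$ is, and in that case $d(G')=d(G)$.
\item[(c)] If $G$ is twin-free and the sets $R_P$ are distinct, then $\cR$ contains at most $d(G)$ cliques.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the union of the inner sides and let $U=V\setminus W$. For $x$ in a block $P$, put $\cS(x)=\{Q\in\cR:Q\subseteq R_P\}$. The \emph{profile} of $x$ on $T\subseteq U$ is the pair $(B(x)\cap T,\cS(x))$. Let $q(T)$ be the number of distinct profiles other than $(\emptyset,\emptyset)$. If $x\in W$, then $F(x)\subseteq W$, so the profile of $x$ depends only on its block; we call it the profile of that block. The operations in (b) change neither $U$, nor the profiles of its vertices, nor the function $q$.

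Given also $T'\subseteq W$, the \emph{signature} of $x$ is its profile together with $F(x)\cap T'$. By~\eqref{eq:scheme}, the signature determines the trace on $T\cup T'$, and the signature $(\emptyset,\emptyset,\emptyset)$ gives the empty trace.

Call $T'$ \emph{full} if it meets at least three sides in every block of $\cR$. In that case the trace also determines the signature. Indeed, take three vertices of $T'$ from different sides in $Q\in\cR$. At most one of them lies in $F(x)$, so $Q\in\cS(x)$ if and only if at least two of them lie in $B(x)$. Then~\eqref{eq:scheme} gives $F(x)\cap T'$. In particular, the empty trace gives the signature $(\emptyset,\emptyset,\emptyset)$.

Take $T=U$ and $T'=W$, which is full. The set $F(x)\cap W$ is empty for $x\in U$, while for $x\in W$ it is nonempty and determines $x$. So the twins are exactly the pairs of vertices of $U$ with equal profiles on $U$. This proves (a) and the first claim of (b).

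Now let $G$ be twin-free. The rest of (b) follows from the formula
\begin{equation}\label{eq:q}
d(G)=\max_{T\subseteq U}\,(q(T)-|T|).
\end{equation}
As in Proposition~\ref{prop:lower}, exactly $|T'|$ signatures have a nonempty last entry. Thus
\[
p^+(T\cup T')\le q(T)+|T'|.
\]
Equality holds if $T'$ is full and every block of $\cR$ contains a vertex $x\in W$ with $F(x)\cap T'=\emptyset$. By Lemma~\ref{lem:max}, it suffices to find one such $T'$.

Let $e(Q)\ge4$ be the number of inner sides in $Q\in\cR$. Any $j$ blocks of $\cR$ contain at least $4j$ inner sides. Summing over the blocks $Q$ that contain their opposites, we get $\sum(e(Q)-3)\ge\sum e(Q)/4\ge j$. By Hall's theorem we can choose one inner side in each block of $\cR$ so that each $Q$ contains the opposites of at most $e(Q)-3$ chosen sides. Removing these opposites from $W$ gives the required $T'$.

For (c), let $\cR$ contain $r$ cliques. Their profiles on $U$ are distinct, because the profile of $P$ on $U$ determines $R_P$. Take a minimal $T\subseteq U$ on which they are distinct. For each $y\in T$ there are cliques $P,P'\in\cR$ whose profiles differ only in $y$. The relation $Q\subseteq R_P$ is symmetric. So $\cS(y)$ contains exactly one of $P,P'$, whereas $\cS(x)$ contains both or neither for every $x\in W\cup(T\setminus\{y\})$. Hence the vertices of $T$ and the $r$ cliques have $|T|+r$ distinct profiles, all with nonempty second entry. Now~\eqref{eq:q} gives $d(G)\ge r$.
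\end{proof}

\begin{definition}
An \emph{extension} of a scheme is the result of a finite, possibly empty, sequence of the following operations.
\begin{itemize}
\item[(E1)] Lengthen a ladder of length at least $2$.
\item[(E2)] For a rich set $\cR$, add or lengthen an inner ladder, or add a vertex to an independent block of~$\cR$.
\end{itemize}
\end{definition}

\section{Bounding $t(G)$ by $n-\Sep(G)$}\label{sec:width}

In this section $G$ is twin-free, and the degree of a node is its degree in the difference forest. We use the symmetry of adjacency to turn a difference forest into a scheme. By this symmetry and~\eqref{eq:path}, for $x\in V$ and distinct real nodes $u,v$ of the same tree,
\begin{equation}\label{eq:sym}
|B(x)\cap\{u,v\}|=1\iff x\text{ labels an edge of the path from $u$ to $v$.}
\end{equation}
We say that a node $a$ \emph{splits} a tree if $B(a)$ contains some but not all of its real nodes.

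\begin{lemma}\label{lem:forest}
There is a difference forest of $G$ such that
\begin{itemize}
\item[(a)] every virtual node has degree at least $4$;
\item[(b)] no node of degree at least $3$ splits a tree;
\item[(c)] no idle vertex of degree $2$ is forced;
\item[(d)] $i+2s\le5\sigma(G)-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\Phi$ with $i+3s$ minimum and, subject to this, with $s$ minimum. Deleting a virtual node of degree at most $3$ does not increase $i+3s$, so (a) holds. Suppose that $B(u)\Sym B(v)=\{z\}$ with $u,v\in V$ and $z$ idle. By~\eqref{eq:path}, $u$ and $v$ lie in different trees, and adding the edge $uv$ decreases $i$. So no idle vertex is forced.

We now show that (b) can fail in only one way. Let $h$ be a node of degree at least $3$ that splits a tree $\Theta$. A \emph{fan} is a set $X$ of four real nodes in the tree of $h$ whose paths from $h$ are pairwise edge-disjoint; it may contain $h$ if $h$ is real. A fan exists by (a), since all leaves are real.

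Let $X$ be a fan. A vertex $y\in V$ is a label on at most one of the four paths. Hence $|B(y)\cap X|\ge3$ if $y\in B(h)$, and $|B(y)\cap X|\le1$ otherwise. Both cases occur in $\Theta$, and $|B(a)\cap X|$ changes by at most one along an edge. So some node $g$ of $\Theta$ has $|B(g)\cap X|=2$. After we delete the edges with labels in $X$, the component of $g$ has no real node. By Lemma~\ref{lem:cut}, $g$ is a virtual node of degree $4$, and the set of labels of its edges is $X$. In particular, $\Theta$ is the only tree that $h$ splits.

If the tree of $h$ had a real node outside $X$, we could exchange it for one member of $X$ and obtain another fan $X'$. The corresponding node $g'$ would share three edges with $g$, giving $g'=g$ and $X'=X$, a contradiction. So the real nodes of this tree are those of $X$, and by (a) the tree is a star with centre $h$ and three or four edges.

Every real node $y$ of $\Theta$ has $|B(y)\cap X|\in\{1,3\}$, because the path from $g$ to $y$ has exactly one label in $X$. By~\eqref{eq:sym}, $y$ labels an edge of the star. But $\Theta$ has a real node in each of the four branches at $g$. It follows that both trees are stars with four edges and virtual centres, and that each is labelled by the leaves of the other. Moreover $g\ne h$. Otherwise the sets $B(x)\cap X$, $x\in X$, would have sizes $1,1,3,3$, and $G[X]$ would have the impossible degree sequence $0,0,2,2$.

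Each of the two stars determines the other, so the pairs $\{h,g\}$ arising in this way are disjoint. There are at most $s/2$ of them. In each pair delete $g$. Then $h$ no longer splits a tree. Since the trees have only been divided, (b) now holds. Property (a) is preserved, and so is (c), because the new idle vertices are leaves. Each deletion increases $i+2s$ by $2$. The final value of $i+2s$ is therefore at most the initial value of $i+3s$, and (d) follows from Lemma~\ref{lem:greedy}.
\end{proof}

Fix a forest $\Phi$ as in Lemma~\ref{lem:forest}. A \emph{hub} is a node that is virtual or idle, so every node is either a hub or a label. A hub splits no tree, by (a), (b) and~\eqref{eq:sym}. A label splits the tree that contains its edge, by Lemma~\ref{lem:cut} and~\eqref{eq:sym}. Hence every label has degree at most~$2$.

\begin{lemma}\label{lem:mirror}
If the edge $ab$ of $\Phi$ has label $y$, then the edges of $\Phi$ incident with $y$ are exactly the edges whose label is $a$ or $b$.
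\end{lemma}

\begin{proof}
Let $E_1$ be the set of edges with label $a$ or $b$, and let $E_2$ be the set of edges incident with $y$. Both have at most two elements. Consider a path between distinct real nodes $u$ and $v$. For $c\in\{a,b\}$, it contains an edge labelled $c$ if and only if $|B(c)\cap\{u,v\}|=1$. For real $c$ this is~\eqref{eq:sym}, and for virtual $c$ both statements are false. Since $B(a)\Sym B(b)=\{y\}$, the path has an odd number of edges in $E_1$ if and only if $y\in\{u,v\}$. The same is true of $E_2$. Thus every such path has an even number of edges in $E'=E_1\Sym E_2$.

If $|E'|=4$, then two edges of $E'$ meet at the real node $y$, so no virtual node is incident with all four. By Lemma~\ref{lem:cut}, every component of $\Phi-E'$ therefore has a real node. If $E'$ contained an edge, real nodes in the two components joined by this edge would give a path with exactly one edge in $E'$. Hence $E'=\emptyset$.
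\end{proof}

\begin{theorem}\label{thm:width}
Every twin-free graph $G$ satisfies $\sigma(G)\le t(G)\le6\sigma(G)-2$.
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:lower}. We prove the second in three steps.

\medskip\noindent\textbf{Step 1: threads.}
A \emph{thread} is a path $a_0a_1\dots a_m$ of $\Phi$, with $m\ge1$, in which $a_0$ is a hub, $a_1,\dots,a_{m-1}$ are labels, and $a_m$ is a hub or a leaf. It is a \emph{bridge} if $a_m$ is a hub, and a \emph{tail} otherwise. Labels have degree at most $2$. So in a tree containing a hub, each node that is not a hub lies on exactly one thread, where a bridge is identified with its reverse.

Let $y_j$ be the label of $a_{j-1}a_j$. By Lemma~\ref{lem:mirror}, the edges at $y_j$ are those labelled $a_{j-1}$ or $a_j$. Hence $y_1\dots y_m$ is a path of $\Phi$ with labels $a_1,\dots,a_{m-1}$.

For a bridge, this path is a whole tree, and it has no hub. Every tree without a hub arises in this way from exactly one bridge. Indeed, distinct bridges give distinct trees. There are $i+s$ hubs and $i+s$ trees, and a tree with $j\ge1$ hubs has $j-1$ bridges. So there are as many bridges as trees without a hub.

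For a tail, $y_1$ is a leaf, and the edge labelled $a_m$ joins $y_m$ to some node $b$. Since $a_m$ is a leaf and $y_m$ is a label, Lemma~\ref{lem:mirror} applied to $y_mb$ shows that $b$ is a hub. Thus $by_m\dots y_1$ is a tail with labels $a_m,\dots,a_1$, which we call the \emph{partner} of the first.

A tail that is its own partner has $m=1$. Indeed, it satisfies $B(a_1)=B(a_0)\Sym\{a_m\}$ and $B(a_m)=B(a_0)\Sym\{a_1,\dots,a_m\}$. For $m\ge2$ this gives $a_1\in B(a_0)$ and $a_m\notin B(a_0)$, although the hub $a_0$ splits no tree.

\medskip\noindent\textbf{Step 2: the scheme.}
In each tree containing a hub, the hubs and the bridges between them form a tree. Root it at any hub. Working from its leaves towards the root, call a hub a \emph{centre} if it is the root, or has degree at least $3$ in $\Phi$, or starts a tail, or has a child that is not a centre. All virtual nodes are centres.

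Orient a bridge from child to parent if the child is a centre, and from parent to child otherwise. Every thread $a_0\dots a_m$ now starts at a centre. Put $m'=m-1$ if it is a bridge oriented from child to parent, and $m'=m$ otherwise.

The part of a centre $c$ consists of $c$, if $c$ is real, and of the nodes $a_1,\dots,a_{m'}$ of all threads starting at $c$. Each tree without a hub is also a part. A hub that is not a centre lies in the part of its parent and in no other, so the nonempty parts partition $V$.

For a tail that is its own partner, put $F(a_1)=\{a_1\}$. For every other thread with $m'\ge1$, take the ladder with sides $a_1,\dots,a_{m'}$ and $y_1,\dots,y_{m'}$. Partner tails give the same ladder. Apart from this, the ladders are vertex-disjoint, and each side lies within a part. Put $F(x)=\emptyset$ for the remaining vertices.

By~\eqref{eq:path}, we have $B(x)\Sym F(x)=B(c)$ on the part of a centre $c$. On a tree $y_1\dots y_m$ without a hub,
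\[
B(y_j)\Sym B(y_{j+1})=\{a_j\}=F(y_j)\Sym F(y_{j+1})\qquad(1\le j<m),
\]
so $B(x)\Sym F(x)$ is constant there too. By Lemma~\ref{lem:recognise} we have a scheme. Let $Z$ be the set of real centres that are not roots. There is one part for each tree and one more for each centre that is not a root. Hence
\[
t(G)\le(i+s)+s+|Z|\le5\sigma(G)-2+|Z|.
\]

\medskip\noindent\textbf{Step 3: $V\setminus Z$ is separating.}
Every node of $Z$ has degree at least $2$. No two nodes of $Z$ of degree $2$ are adjacent in $\Phi$. Otherwise the one nearer the root would start no tail and its only child would be a centre, so it would not be a centre.

Suppose that $D=B(u)\Sym B(v)\subseteq Z$ for distinct vertices $u,v$. Since $G$ is twin-free, there is some $z\in D$. Delete the at most two edges labelled $u$ or $v$, and let $\Lambda$ be the component of $z$. By~\eqref{eq:path}, every real node $x$ of $\Lambda$ has $B(x)\cap\{u,v\}=B(z)\cap\{u,v\}$, so $x\in D\subseteq Z$. Thus all nodes of $\Lambda$ have degree at least $2$ in $\Phi$. Their degrees sum to at most $2(|\Lambda|-1)+2$, so all have degree exactly $2$. They are therefore real and lie in $Z$.

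It follows that $\Lambda=\{z\}$, and that $z$ is the common end of the edges labelled $u$ and $v$. This determines $z$, so $D=\{z\}$, contrary to Lemma~\ref{lem:forest}(c). Hence $V\setminus Z$ is separating, and $|Z|\le\sigma(G)$.
\end{proof}

\section{Graphs with $\ID(G)=|V(G)|-k$}\label{sec:class}

For $k\ge0$, let $\mathcal B_k$ be the set of schemes with at most $6k+4$ blocks and at most $78k+52$ vertices whose graph is twin-free and has deficiency $k$. Up to isomorphism, $\mathcal B_k$ is finite.

\begin{theorem}\label{thm:class}
Let $k\ge0$. A graph $G$ is twin-free with $\ID(G)=|V(G)|-k$ if and only if it has a scheme that is an extension of a member of $\mathcal B_k$. The scheme can be chosen so that all but at most $18k+12$ of its ladders lie in the union of at most $k$ clique blocks.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:long} and~\ref{lem:rich}(b) give sufficiency. Conversely, let $G$ be twin-free with $d(G)=k$, and take a scheme of least width $t$. Since $\sigma(G)\le k+1$, Theorem~\ref{thm:width} gives $t\le6k+4$. Each block has at most one vertex that lies in no side, since two would be twins.

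Start with the set of all blocks, and repeatedly discard a block that has at most three inner sides for the current set. We end with a rich set $\cR$, possibly empty. Charge each ladder that is not inner for $\cR$ to the first discarded block containing one of its sides. A block is charged at most three times, so there are at most $3t\le18k+12$ such ladders. By Lemma~\ref{lem:rich}(c), $\cR$ contains at most $k$ cliques.

We now shrink the scheme. Shorten to length $2$ every longer ladder that is not inner. In each block of $\cR$, mark four inner sides. Delete the inner ladders with no marked side and the unmarked vertices of the independent blocks of $\cR$. Shorten the remaining inner ladders to length~$1$.

The set $\cR$ is still rich, so the original scheme is an extension of the new one. By Lemmas~\ref{lem:long} and~\ref{lem:rich}(b), the new graph is twin-free and has deficiency $k$. A discarded block accounts for at most $3\cdot4+1$ of its vertices, and a block of $\cR$ for at most $4\cdot2+1$. The new scheme thus has at most $13t\le78k+52$ vertices and belongs to $\mathcal B_k$.
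\end{proof}

For example, the connected graphs found in~\cite{FGKNPV} for $k=1$ are the extensions of seven schemes. These are the schemes of width~$1$ of $P_4$, $C_4$, $P_4\join K_1$ and $C_4\join K_1$, and the schemes of $K_{1,2}$, $K_{1,3}$ and $K_{1,4}$ in which the leaves form an independent block.

The bound of $k$ cliques in Theorem~\ref{thm:class} is best possible, and it determines the growth of the class.

\begin{corollary}\label{cor:count}
For fixed $k\ge1$, the number of non-isomorphic twin-free graphs of order $n$ with $\ID(G)=n-k$ is
\[
\exp\Bigl(\pi\sqrt{k(k+1)n/6}+O(\log n)\Bigr).
\]
\end{corollary}

\begin{proof}
Put $c=k(k+1)/2$. A collection of ladders of total length $N$ on $k$ given cliques is specified by $c$ integer partitions of total sum $N$, one for each unordered pair of not necessarily distinct cliques. The number of partitions of $N$ is $\exp(\pi\sqrt{2N/3}+O(\log N))$, by~\cite{HR}. Since the square root is concave, the number of collections is $f(N)=\exp(\pi\sqrt{2cN/3}+O(\log N))$.

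By Theorem~\ref{thm:class}, each of our graphs is described by such a collection with $N\le n/2$, together with a bounded number of integers not exceeding $n$. This gives the upper bound.

For the lower bound, let $H$ be edgeless on $k$ vertices and let all blocks be cliques. Put two ladders of length $1$ inside each block. Add any collection of total length $\lfloor n/2\rfloor-2k$, and add one more vertex to the first block if $n$ is odd. The set of all blocks is rich, so the graph is twin-free by Lemma~\ref{lem:rich}(a). Its deficiency is $k$ by Lemma~\ref{lem:rich}(c) and Proposition~\ref{prop:lower}. As in the proof of Lemma~\ref{lem:rich}, three vertices from different sides in each block determine the block of every vertex, and then $F$. So each graph arises from at most $n^{3k}$ of the $f(\lfloor n/2\rfloor-2k)$ collections.
\end{proof}

\section{Remarks}\label{sec:remarks}

\textbf{Remark 1.} The graphs constructed in Corollary~\ref{cor:count} have $t(G)=\sigma(G)=k$, so the first inequality of Theorem~\ref{thm:width} is sharp. For the other bounds, let $J_k$ be the join of $C_4$ and $k-1$ copies of $C_5$. It has $5k-1$ vertices. We claim that $d(J_k)=\sigma(J_k)=k$, that $t(J_k)\ge4k-3$, and that no scheme of $J_k$ is an extension of a smaller one.

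Work in the complement, which consists of $2K_2$ and $k-1$ five-cycles, and let $N(x)$ be the open neighbourhood there. A set $C$ is separating in $J_k$ exactly when the sets $N(x)\cap C$ are distinct. Number a five-cycle $0,\dots,4$. A separating set omits at most two of its vertices. If it omits two, they are not consecutive, since $N(0)\Sym N(2)=\{3,4\}$, and so their common neighbour has $N(x)\cap C=\emptyset$. Omitting a vertex of $2K_2$ also produces an empty set. As only one set can be empty, $\sigma(J_k)\le k$. Omitting one vertex from each five-cycle and one from $2K_2$ gives an identifying code, so $d(J_k)=\sigma(J_k)=k$.

No vertex of $J_k$ is forced, so in any scheme all ladders have length~$1$. Two vertices $u,v$ of a block therefore satisfy $|N(u)\Sym N(v)|\le2$. Thus a block meeting a five-cycle is a single vertex or a pair of non-consecutive vertices of that cycle. If $\{0,2\}$ is a block, then ladders match $0,2$ with $3,4$. A second pair would be $\{1,3\}$ or $\{1,4\}$, and it would require a ladder joining $1$ to one of $0,2,3,4$, which is impossible. So each five-cycle contains at least four blocks, and $t(J_k)\ge4k-3$. Finally, (E1) and (E2) always leave a ladder of length at least $2$ or a block with at least five vertices, and $J_k$ has neither.

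Hence the coefficients $6$ and $78$ in our bounds cannot be lowered below $4$ and $5$, respectively. We have not determined their best values. In particular, we do not know whether $t(G)\le4\sigma(G)-3$ always holds.

\medskip\noindent
\textbf{Remark 2.} Theorem~\ref{thm:class} reduces the classification for each $k$ to a finite computation, which we have not carried out for $k\ge2$. As $k$ grows, the graphs of $\mathcal B_k$ contain arbitrary induced subgraphs. Let $k\ge1$ and let $r$ be the least positive integer with $2^r\ge k+r+1$. To any graph on $k$ vertices add an independent set $C$ of size $r$, and join the old vertices to distinct subsets of $C$ of size at least $2$. Then $C$ is an identifying code, and it is minimum because $2^{r-1}<k+r$. So every graph on $k$ vertices is an induced subgraph of the graph of a member of $\mathcal B_k$.

\end{document}
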